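\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tf}{\textsc{f}}

\begin{document}

\title[Entropy and marginal relevance]{An entropy proof of marginal disorder relevance for pinning models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giacomin, Lacoin and Toninelli proved that Gaussian disorder of variance $\beta^2$ shifts the critical point of the pinning model with exponent $\alpha=1/2$, and that of its hierarchical version, by at least $\exp(-c/\beta^4)$. We give a short proof of both statements. The shift is deduced from a lower bound on the entropy $\bbE[W\log W]$ of one finite-volume partition function $W$, and this bound involves only the one- and two-point functions of the pure model. There is no coarse graining and no fluctuation estimate for a quadratic form. In an appendix, the same scheme gives the optimal order $\exp(-c/\beta^2)$ for both models.
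\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pinning models and the marginal case}
A directed polymer that touches a defect line, or an interface that touches a wall, collects a random reward of mean $h-\beta^2/2$ and variance $\beta^2$ at each contact. When the interaction is switched off, the contacts form a renewal process whose gaps have a tail with exponent $\alpha$. For the one-dimensional simple random walk, $\alpha=1/2$. The system is localized when $h$ exceeds a critical value $h_c(\beta)$. In our normalization the annealed critical point is $0$, and the question is whether $h_c(\beta)>0$ for arbitrarily weak disorder.

The Harris criterion suggests that the answer is no for $\alpha<1/2$ and yes for $\alpha>1/2$. Both predictions are theorems \cite{A,T1,DGLT,AZ}. For $\alpha=1/2$ the criterion is silent, and opposite answers were proposed in \cite{FLNO} and \cite{DHV}. The second paper also introduced a hierarchical model in which the same question arises.

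\subsection{The state of the art}
Giacomin, Lacoin and Toninelli \cite{GLT} settled the marginal case by proving $h_c(\beta)\ge\exp(-c/\beta^4)$ for both models. For the renewal model, they later replaced the exponent $4$ by any number larger than $2$ \cite{GLT11}, and Berger and Lacoin \cite{BL} identified the limit of $\beta^2\log h_c(\beta)$. These two works also cover non-Gaussian disorder and slowly varying corrections, which we do not consider.

All these proofs penalize the environments in which a quadratic or multilinear form in the disorder is large. One must then show that the form is large, with good probability, in the environments that carry the annealed partition function. In \cite{GLT} this takes a four-point estimate on the tree and a limit theorem for a quadratic functional of the renewal. In \cite{GLT11,BL} it takes moment estimates for multilinear forms. For the renewal model one also needs a coarse graining, with a change of measure that depends on the set of visited blocks.

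\subsection{Marginal relevance through entropy}
Let $W$ be the partition function of a system of size $k$, at $h=0$ and with a free endpoint, and let $H=\bbE[W\log W]$. Our proof has two steps.
\begin{enumerate}
\item If $H$ exceeds a constant (hierarchical model) or a constant times $\log k$ (renewal model), then $h_c(\beta)\ge c\,k^{-3}$. The reason is that $-H$ is the slope of $\bbE W^{1-s}$ at $s=0$, and a crude Taylor bound is enough for $s$ of order $k^{-2}$.
\item For the values of $k$ that we use, $H\ge c\beta^4\log k$ in the hierarchical model and $H\ge c\beta^4(\log k)^2$ in the renewal model. This follows from Jensen's and the Cauchy--Schwarz inequalities.
\end{enumerate}
Taking $\log k$ of order $\beta^{-4}$ gives the result. The argument is short for two reasons. First, $H$ is an expectation, so no estimate has to hold with high probability. Second, losing a power of $k$ in step (1) only changes the constant in $\exp(-c/\beta^4)$.

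Several ingredients come from earlier work. The recursive inequalities for fractional moments are variants of those in \cite{T2,DGLT,GLTh,BT}. The tree representation, and the use of a quadratic form whose coefficients are the two-point function, are from \cite{GLT}. Differentiating a fractional moment at exponent $1$ goes back to Kahane and Peyri\`ere \cite{KP}, and fractional moments of whole blocks of a directed polymer were used by Comets and Vargas \cite{CV}. An entropy condition for a single excursion, which gives relevance at large $\beta$, appears in \cite{T2} and \cite[Cor.~1.8]{CdH}. The description of the size-biased environment is standard \cite{Bi,BCT}. Inequality \eqref{eq:var} below is a discrete, one-sided form of the classical link between entropy and causal filtering \cite{Du}. Our contribution is the observation that the entropy of one block detects marginal relevance and can be estimated directly.

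The models and results are stated in Sections \ref{sec:H} and \ref{sec:nH}. Section \ref{sec:ent} contains the two lemmas common to both, and the proofs are completed in Sections \ref{sec:Hproof} and \ref{sec:nHproof}. The only outside estimate they use is the renewal asymptotics \eqref{eq:doney}. The appendix, which is not needed for these proofs, improves $\beta^{-4}$ to $\beta^{-2}$.

\section{The hierarchical model}\label{sec:H}

Throughout, $\omega=(\omega_i)_{i\ge1}$ are IID standard Gaussian variables with law $\bbP$, and $z_i:=e^{\beta\omega_i+h-\beta^2/2}$. Given $B\in(1,2)$, set
\begin{equation}\label{eq:rec}
X_0^{(i)}:=z_i,\qquad X_{n+1}^{(i)}:=\frac{X_n^{(2i-1)}X_n^{(2i)}+B-1}{B},\qquad X_n:=X_n^{(1)}.
\end{equation}
The free energy $\tf(\beta,h):=\lim_n2^{-n}\bbE\log X_n$ exists, is non-negative and is non-decreasing in $h$ \cite{GLTh}. The critical point is
\begin{equation}\label{eq:hc}
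h_c(\beta):=\inf\{h:\ \tf(\beta,h)>0\}.
\end{equation}
The marginal case is $B=\sqrt2$.

\begin{theorem}[\cite{GLT}]\label{th:H}
Let $B=\sqrt2$. For every $\beta_0>0$ there is $c_1<\infty$ such that $h_c(\beta)\ge\exp(-c_1/\beta^4)$ for all $\beta\in(0,\beta_0]$.
\end{theorem}

\section{The non-hierarchical model}\label{sec:nH}

Let $\tau=\{0=\tau_0<\tau_1<\dots\}$ be a recurrent renewal process on the integers, with law $\bP$, such that
\begin{equation}\label{eq:K}
\bP(\tau_1=n)\sim C_K\,n^{-3/2}\qquad(n\to\infty)
\end{equation}
for some $C_K>0$. (A terminating renewal reduces to a recurrent one by a shift of $h$.) With $\delta_i:=\ind_{\{i\in\tau\}}$, the partition function is
\[
Z_N:=\bE\Big[e^{\sum_{i=1}^N(\beta\omega_i+h-\beta^2/2)\delta_i}\,\delta_N\Big],\qquad Z_0:=1 .
\]
The free energy $\tf(\beta,h):=\lim_NN^{-1}\bbE\log Z_N$ again exists, is non-negative and is non-decreasing in $h$ \cite[Ch.~4]{G}. We define $h_c(\beta)$ by \eqref{eq:hc}.

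\begin{theorem}[\cite{GLT}]\label{th:nH}
Assume \eqref{eq:K}. For every $\beta_0>0$ there is $c_2<\infty$ such that $h_c(\beta)\ge\exp(-c_2/\beta^4)$ for all $\beta\in(0,\beta_0]$.
\end{theorem}

From now on $\beta_0$ is fixed and $0<\beta\le\beta_0$. Constants, and the meaning of ``large'', may depend on $\beta_0$ and on the law of $\tau$, but not on $\beta$. In particular, a lower bound $c\,e^{-C/\beta^4}$ is enough for both theorems.

We use two elementary facts about exponents $\gamma\in(0,1)$. The first is that $(\sum a_i)^\gamma\le\sum a_i^\gamma$ for $a_i\ge0$. The second is that $\bbE\log Z\le\gamma^{-1}\log\bbE Z^\gamma$. Hence, if the $\gamma$-th moment of the partition function stays bounded as the volume grows, then $\tf(\beta,h)=0$ and $h_c(\beta)\ge h$.

\section{The entropy of a finite system}\label{sec:ent}

\subsection{Preliminaries: the size-biased environment}
Let $\cR$ be any random subset of $\{1,\dots,k\}$, defined on a probability space $(\Omega,\bP)$, and let $\delta_i:=\ind_{\{i\in\cR\}}$. Set
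\[
\Phi:=e^{\sum_{i=1}^k(\beta\omega_i-\beta^2/2)\delta_i},\qquad W:=\bE\,\Phi,\qquad H:=\bbE[W\log W].
\]
Let $\hP$ be the probability measure with density $\Phi$ with respect to $\bP\otimes\bbP$. Under $\hP$:
\begin{itemize}
\item the marginal on $\Omega$ is $\bP$, and the variables $g_i:=\omega_i-\beta\delta_i$, $i\le k$, are IID standard Gaussian and independent of the $\Omega$ coordinate;
\item the law of $\omega$ has density $W$ with respect to $\bbP$, so that $H=\hE\log W$.
\end{itemize}

\subsection{A lower bound on the entropy}

\begin{lemma}\label{lem:low}
For $1\le i\le k$, let $J_i\subset\{i+1,\dots,k\}$ satisfy $\beta^2\,\bE|\cR\cap J_i|\le1$. Then
\begin{equation}\label{eq:low}
H\ \ge\ \frac{\beta^4}4\sum_{i=1}^k\sum_{j\in J_i}\big(\bE[\delta_i\delta_j]\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For each $i$ let $f_i$ be a polynomial in $\omega_{i+1},\dots,\omega_k$, and put
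\[
G:=\exp\Big(\sum_{i=1}^k\big(f_i\,\omega_i-f_i^2/2\big)\Big).
\]
Integrating over $\omega_1$, then $\omega_2$, and so on, we find $\bbE G=1$. By Jensen's inequality, $\hE\log(G/W)\le\log\hE[G/W]=\log\bbE G=0$, that is, $H\ge\hE\log G$. Under $\hP$ the centered variable $g_i$ is independent of $f_i$, so $\hE[f_i\omega_i]=\beta\,\hE[\delta_if_i]$. Therefore
\begin{equation}\label{eq:var}
H\ \ge\ \sum_{i=1}^k\Big(\beta\,\hE[\delta_if_i]-\tfrac12\hE[f_i^2]\Big).
\end{equation}
Write $p_{ij}:=\bE[\delta_i\delta_j]$ and $\sigma_i:=\sum_{j\in J_i}p_{ij}^2$, and choose
\[
f_i:=\frac{\beta^2}2\sum_{j\in J_i}p_{ij}\,\omega_j .
\]
Since $\omega_j=g_j+\beta\delta_j$, we have $\beta\,\hE[\delta_if_i]=\beta^4\sigma_i/2$. By the Cauchy--Schwarz inequality,
\[
\hE[f_i^2]=\frac{\beta^4}4\Big(\sigma_i+\beta^2\,\bE\Big[\Big(\sum_{j\in J_i}p_{ij}\delta_j\Big)^2\Big]\Big)
\le\frac{\beta^4\sigma_i}4\big(1+\beta^2\,\bE|\cR\cap J_i|\big)\le\frac{\beta^4\sigma_i}2 .
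\]
The $i$-th term of \eqref{eq:var} is thus at least $\beta^4\sigma_i/4$.
\end{proof}

\subsection{From entropy to fractional moments}
The variable $T$ in the next lemma will be $1$ for the hierarchical model, and the first contact after $k$ for the renewal model.

\begin{lemma}\label{lem:tay}
For every $a\ge1$ there is $c_0=c_0(a,\beta_0)\in(0,1/100)$ with the following property. If $T\ge1$ is a random variable on $\Omega$ with $\bE T^{1/4}\le ak$, and $s:=c_0/k^2$, then
\[
\hE\big[(T^2/W)^s\big]\ \le\ 1-s\,\big(H-2\,\bE\log T-1\big).
\]
\end{lemma}

\begin{proof}
Let $\xi:=\log(W/T^2)$ and $t:=1/(8k)$. From $|\log W|\le\sum_{i\le k}(\beta|\omega_i|+\beta^2/2)$ we get
\[
|\xi|\le2\log T+\sum_{i\le k}\big(\beta|g_i|+2\beta^2\big).
\]
By independence and Jensen's inequality,
\[
\hE e^{t|\xi|}\le\bE\big[T^{1/(4k)}\big]\Big(\hE e^{(\beta|g_1|+2\beta^2)/(8k)}\Big)^k
\le(ak)^{1/k}\,\bbE e^{(\beta_0|\omega_1|+2\beta_0^2)/8}\le C_0,
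\]
where $C_0=C_0(a,\beta_0)\ge2$. Take $c_0:=1/(64C_0)$. Then $s\le t$, and the exponential series gives
\[
e^{-s\xi}\le1-s\xi+(s/t)^2e^{t|\xi|}.
\]
Take expectations, and note that $\hE\xi=H-2\,\bE\log T$ and $(s/t)^2C_0=s$.
\end{proof}

\section{The critical point shift: the hierarchical case}\label{sec:Hproof}

\subsection{The tree representation}
Let $B=\sqrt2$ and $k=2^n$. Consider the binary tree with leaves $1,\dots,k$ at level $0$ and root at level $n$. Under $\bP=\bP_n$, each vertex other than a leaf is open with probability $1/B$, independently of the others. Let $\cR$ be the set of leaves all of whose ancestors are open. Conditioning on the state of the root shows that $\bE_n\prod_{i\in\cR}z_i$ satisfies \eqref{eq:rec}, so it equals $X_n$. In particular
\begin{equation}\label{eq:XW}
X_n\le e^{hk}\,W\qquad\text{for }h\ge0 .
\end{equation}
For $i\ne j$, let $d(i,j)$ be the level of their lowest common ancestor. Counting ancestors gives
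\begin{equation}\label{eq:tree}
\bE\delta_i=2^{-n/2},\qquad\big(\bE[\delta_i\delta_j]\big)^2=2^{-(n+d(i,j)-1)} .
\end{equation}

\subsection{A finite-volume criterion}

\begin{proposition}\label{prop:H}
If $H\ge12$ for some $k=2^n$, then $h_c(\beta)\ge c_0k^{-3}$, where $c_0=c_0(1,\beta_0)$.
\end{proposition}

\begin{proof}
Let $s:=c_0/k^2$, $\gamma:=1-s$, $h:=s/k$ and $A_p:=\bbE X_p^\gamma$. By \eqref{eq:XW} and Lemma \ref{lem:tay} with $T=1$,
\[
A_n\le e^s\,\bbE W^{1-s}=e^s\,\hE W^{-s}\le(1+2s)(1-11s)\le1-9s .
\]
This bound propagates. Both $1/B$ and $1-1/B$ exceed $1/4$, so \eqref{eq:rec} gives
\[
A_{p+1}\le B^{-\gamma}A_p^2+(1-1/B)^\gamma\le4^s\Big(1-\frac{1-A_p^2}{B}\Big).
\]
Suppose $A_p\le1-9s$. As $s<1/100$, we have $(1-A_p^2)/B\ge9s(2-9s)/\sqrt2\ge12s$, and hence $A_{p+1}\le(1+3s)(1-12s)\le1-9s$. Thus $(A_p)$ is bounded and $h_c(\beta)\ge h$.
\end{proof}

\subsection{Proof of Theorem \ref{th:H}}
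Take
\begin{equation}\label{eq:JH}
n=4m,\qquad J_i:=\{j>i:\ d(i,j)\le m\}.
\end{equation}
By \eqref{eq:tree}, $\bE|\cR\cap J_i|\le2^m2^{-2m}$, so Lemma \ref{lem:low} applies for large $m$. There are $2^{n-d}4^{d-1}$ pairs $i<j$ with $d(i,j)=d$. By \eqref{eq:tree} again, each level $d\le m$ contributes $1/2$ to the double sum in \eqref{eq:low}. Therefore
\[
H\ge\beta^4m/8 .
\]
For $m=\lceil C/\beta^4\rceil$ with $C$ large, Proposition \ref{prop:H} gives $h_c(\beta)\ge c_0\,2^{-12m}$. \qed

\section{The critical point shift: the non-hierarchical case}\label{sec:nHproof}

Now $\cR:=\tau\cap\{1,\dots,k\}$, and $T$ is the first point of $\tau$ larger than $k$. Set $a:=2\,\bE\tau_1^{1/4}$, which is finite by \eqref{eq:K}. Since $T\le\tau_{k+1}$, a sum of $k+1$ copies of $\tau_1$, we have $\bE T^{1/4}\le ak$. By Jensen's inequality, $\bE\log T\le4\log(ak)$.

\subsection{A finite-volume criterion}

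\begin{proposition}\label{prop:nH}
If $H\ge8\log(ak)+3$ for some $k$, then $h_c(\beta)\ge c_0k^{-3}$, where $c_0=c_0(a,\beta_0)$.
\end{proposition}

\begin{proof}
Let $s:=c_0/k^2$, $\gamma:=1/(1+s)$, $h:=s/k$ and $A_N:=\bbE Z_N^\gamma$. For $n>k$ put $Y_n:=\bE[\Phi\,\ind_{\{T=n\}}]$. Decomposing according to the value of $T$, we get for $N>k$
\[
Z_N\le e^{hk}\sum_{n=k+1}^NY_n\,z_n\,Z_{N-n}(\theta^n\omega),
\]
where $(\theta^n\omega)_i=\omega_{n+i}$. The three factors in each term depend on disjoint sets of $\omega_i$'s, and $\bbE z_n^\gamma\le e^{\gamma h}$. Hence
\[
A_N\le\rho\,\max_{M<N}A_M,\qquad\text{with}\quad\rho:=e^{\gamma h(k+1)}\sum_{n>k}\bbE Y_n^\gamma ,
\]
and it suffices to show that $\rho\le1$. As $s\gamma=1-\gamma$, we can write
\[
Y_n^\gamma=\big(Y_n\,(n^2/W)^s\big)^\gamma\,\big(W/n^2\big)^{1-\gamma}.
\]
Apply H\"older's inequality jointly in $n$ and $\omega$. Since $\sum_{n>k}\bbE[W/n^2]\le1$, this gives
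\[
\sum_{n>k}\bbE Y_n^\gamma\le\Big(\sum_{n>k}\bbE\big[Y_n(n^2/W)^s\big]\Big)^\gamma
=\Big(\hE\big[(T^2/W)^s\big]\Big)^\gamma\le(1-2s)^\gamma,
\]
where the last step is Lemma \ref{lem:tay}. Finally $h(k+1)\le2s$, so $\rho\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:nH}}
Let $u(n):=\bP(n\in\tau)$. Under \eqref{eq:K}, the local renewal theorem \cite[Th.~B]{Do} states that
\begin{equation}\label{eq:doney}
u(n)\sim\frac1{2\pi C_K\sqrt n}\qquad(n\to\infty).
\end{equation}
Hence $D(\ell):=\sum_{n=1}^\ell u(n)^2\sim\kappa\log\ell$, with $\kappa:=(2\pi C_K)^{-2}$. Take
\begin{equation}\label{eq:JnH}
k=\ell^4,\qquad J_i:=\{i+1,\dots,i+\ell\}\quad\text{for }\ell^3\le i\le\ell^4-\ell,
\end{equation}
and $J_i:=\emptyset$ for the other values of $i$. By \eqref{eq:doney}, $\bE|\cR\cap J_i|=O(\ell\cdot\ell^{-3/2})$ uniformly in $i$, so Lemma \ref{lem:low} applies for large $\ell$. Since $\bE[\delta_i\delta_j]=u(i)u(j-i)$, it gives
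\[
H\ge\frac{\beta^4}4\big(D(\ell^4-\ell)-D(\ell^3)\big)D(\ell)\ge\frac{\kappa^2\beta^4}{8}(\log\ell)^2
\]
for large $\ell$. If $\ell=\lceil e^{C/\beta^4}\rceil$ with $C$ large, the right-hand side exceeds $8\log(a\ell^4)+3$. Proposition \ref{prop:nH} then gives $h_c(\beta)\ge c_0\,\ell^{-12}$. \qed

\appendix
\section{The optimal order of the shift}

Using polynomials of higher degree in \eqref{eq:var} improves both theorems. The idea of increasing the degree is from \cite{GLT11,BL}.

\begin{theorem}\label{th:opt}
Theorems \ref{th:H} and \ref{th:nH} hold with $\beta^2$ in place of $\beta^4$.
\end{theorem}

This is the order predicted in \cite{DHV}. Up to the constant, it matches the upper bounds $h_c(\beta)\le\exp(-c/\beta^2)$, $\beta\le1$, of \cite{GLTh} and \cite{A,T1}. For the renewal model it is due to \cite{BL}, where the sharp constant is also found. For the hierarchical model we know of no earlier proof.

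We need one more standard tool, Bonami's inequality \cite[\S9.1]{OD}: if $f$ is a multilinear polynomial of degree $q$ in independent standard Gaussian variables, then $\bbE f^4\le9^q(\bbE f^2)^2$.

\subsection{A higher-order entropy bound}
In the setting of Section \ref{sec:ent}, write
\[
p(I):=\bP(I\subset\cR),\qquad S_r(J):=\sum_{I\subset J,\ |I|=r}p(I)^2,\qquad v:=e^{\beta^2}-1 .
\]

\begin{lemma}\label{lem:q}
Let $q\ge1$, and let the sets $J_i\subset\{i+1,\dots,k\}$ satisfy $9^q\sum_{r=1}^{2q}v^rS_r(J_i)\le1$. Then
\[
H\ge\frac{\beta^{2q+2}}4\sum_{i=1}^k\sigma_i,\qquad\text{where}\quad\sigma_i:=\sum_{I\subset J_i,\ |I|=q}p(I\cup\{i\})^2 .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:var} choose
\[
f_i:=\frac{\beta^{q+1}}2\sum_{I\subset J_i,\ |I|=q}p(I\cup\{i\})\prod_{j\in I}\omega_j .
\]
Then $\beta\,\hE[\delta_if_i]=\beta^{2q+2}\sigma_i/2$ and $\bbE f_i^2=\beta^{2q+2}\sigma_i/4$. It is therefore enough to prove $\hE f_i^2\le2\,\bbE f_i^2$.

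Let $\eta_I:=\prod_{j\in I}(e^{\beta\omega_j-\beta^2/2}-1)$. Under $\bbP$ these variables are orthogonal, and $\bbE\eta_I^2=v^{|I|}$. The law of $(\omega_j)_{j\in J_i}$ under $\hP$ has density
\[
\bE\prod_{j\in J_i}\big(1+\delta_j\eta_{\{j\}}\big)=\sum_{I\subset J_i}p(I)\,\eta_I
\]
with respect to its law under $\bbP$. Each monomial of $f_i^2$ involves at most $2q$ variables, so $\bbE[\eta_If_i^2]=0$ when $|I|>2q$. The Cauchy--Schwarz and Bonami inequalities now give
\[
\hE f_i^2-\bbE f_i^2\le\Big(\sum_{r=1}^{2q}v^rS_r(J_i)\Big)^{1/2}\big(\bbE f_i^4\big)^{1/2}\le\bbE f_i^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:opt}: the hierarchical case}
For $r\ge0$ let $b_m(r):=2^r\sum_{|I|=r+1}\bP_m(I\subset\cR)^2$, where the sum is over sets of leaves of the tree of height $m$. Splitting $I$ between the two subtrees of the root gives
\[
b_{m+1}(r)=b_m(r)+\sum_{j=0}^{r-1}b_m(j)\,b_m(r-1-j),\qquad b_0(r)=\ind_{\{r=0\}} .
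\]
Let $(m)_r:=m(m-1)\cdots(m-r+1)$. Induction on $m$ shows that
\[
(m)_r\le b_m(r)\le m^r .
\]
For the lower bound, use $(m)_j(m)_{r-1-j}\ge(m)_{r-1}$ and $(m)_r+r(m)_{r-1}=(m+1)_r$. For the upper bound, use $m^r+rm^{r-1}\le(m+1)^r$.

Keep the choice \eqref{eq:JH}, and let $q:=\lceil\log m\rceil$. If a non-empty set $I$ lies in one of the $2^{3m}$ subtrees of height $m$, then $p(I)^2$ is $2^{-3m}$ times the same quantity computed in that subtree. Hence $S_r(J_i)\le2^{-3m}m^{r-1}$, and the hypothesis of Lemma \ref{lem:q} holds for large $m$. Also, for large $m$,
\[
\sum_i\sigma_i=2^{-q}b_m(q)\ge(m/4)^q .
\]
Take $m=\lceil C/\beta^2\rceil$ with $C\ge48$ large. Then $(\beta^2m/4)^q\ge e^q\ge m$, so $H\ge\beta^2m/4\ge12$. Proposition \ref{prop:H} gives $h_c(\beta)\ge c_0\,2^{-12m}$. \qed

\subsection{Proof of Theorem \ref{th:opt}: the non-hierarchical case}
Keep the choice \eqref{eq:JnH}, and let $q:=\lceil\log\log\ell\rceil$. For $i_1<\dots<i_r$ we have
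\[
p(\{i_1,\dots,i_r\})=u(i_1)\,u(i_2-i_1)\cdots u(i_r-i_{r-1}).
\]
So $S_r(J_i)\le C\ell^{-2}D(\ell)^{r-1}$ by \eqref{eq:doney}. The quantity in the hypothesis of Lemma \ref{lem:q} is then at most $\ell^{-2}\exp\big(O((\log\log\ell)^2)\big)$, which is less than $1$ for large $\ell$.

When $J_i\neq\emptyset$, keeping only the sets $I\cup\{i\}$ whose $q$ gaps are all at most $\ell/q$ gives $\sigma_i\ge u(i)^2D(\lfloor\ell/q\rfloor)^q$. Since $D(\lfloor\ell/q\rfloor)\sim\kappa\log\ell$, we obtain for large $\ell$
\[
H\ge x^{q+1}/4,\qquad\text{where}\quad x:=\tfrac12\kappa\beta^2\log\ell .
\]
Take $\ell=\lceil e^{C/\beta^2}\rceil$ with $C$ large, so that $x\ge200$. Then $x^q\ge e^q\ge\log\ell$, and $H\ge50\log\ell\ge8\log(a\ell^4)+3$. Proposition \ref{prop:nH} gives $h_c(\beta)\ge c_0\,\ell^{-12}$. \qed

\end{document}
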